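\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{{\bf The sharp uniqueness range for symmetric hyperbolic systems with Sobolev coefficients}}
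\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the DiPerna--Lions theory extends from transport equations to symmetric hyperbolic systems. Let a constant coefficient system with non-commuting matrices be convected by a divergence-free field of class $W^{1,p}$. We prove that solutions in $L^\infty_tL^q_x$, $q\ge2$, are unique for all such fields if and only if $1/p+2/q\le1$. In particular, for every such system, uniqueness and conservation of energy fail in $L^2$ for a field that belongs to $W^{1,p}$ for all $p<\infty$. The distributional limit of the regularised (Colombeau or very weak) solution can then depend on the regularisation. The main tool is an adiabatic parametrix for systems convected by a shear flow.\\

AMS 2020 MSC: 35L45, 35A02; 35R05, 35Q49, 46F30.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article is concerned with the regularity that the coefficients of a hyperbolic system must have for its solutions to be determined by their data. On the torus $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, we study the problem
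\begin{equation}\label{general}
\partial_tu+\sum_{j=1}^d\partial_j\big(G_j(t,x)u\big)+B(t,x)u=0,\qquad u(0)=u_0,
\end{equation}
where the $G_j$ are Hermitian $N\times N$ matrices. Lipschitz coefficients are covered by the theory of Friedrichs \cite{F}, and log-Lipschitz coefficients are admissible at the price of a loss of derivatives \cite{CDFM}. With discontinuous coefficients distributional solutions may fail to exist \cite{HuS}. Rougher coefficients are treated by regularisation, which leads to Colombeau solutions \cite{HS,LO} and very weak solutions \cite{GR}. In the scalar case Garetto and Oberguggenberger \cite{GO} represented Colombeau solutions by generalised Fourier integral operators. Two questions lie behind these theories: where does classical uniqueness end, and is the limit of the regularised solutions still determined by the coefficients beyond that point?

For scalar equations with Sobolev coefficients the first question is settled. DiPerna and Lions \cite{DL} showed that a divergence-free field in $L^1_tW^{1,p}_x$ gives uniqueness in $L^\infty_tL^q_x$ when $1/p+1/q\le1$, and Ambrosio \cite{A} reached $BV$ fields. The counterexamples begun in \cite{MS} were made optimal by Bru\`e, Colombo and Kumar \cite{BCK}. Colombo and Sorella \cite{CS} and Huysmans \cite{H} have recently proved uniqueness in the complementary range $1/p+(1-1/d)/q\le1$, $(p,q)\ne(d,1)$. For systems see also \cite{P}; we know of no earlier determination of the range in that case.

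Our purpose is to find this range. The obstruction is already present in
\begin{equation}\label{model}
\LL_bu:=\partial_tu+b(t,x)\cdot\nabla u+\sum_{j=1}^dA_j\partial_ju=0,\qquad \operatorname{div}b=0,
\end{equation}
where the $A_j$ are constant Hermitian matrices and $b$ is a real vector field. Suppose that the $A_j$ do not commute. We prove that \emph{solutions in $L^\infty_tL^q_x$, $q\ge2$, are unique for every bounded $b\in L^1_tW^{1,p}_x$ if and only if}
\begin{equation}\label{range}
\frac1p+\frac2q\le1
\end{equation}
(Theorem \ref{main}). The threshold depends neither on the dimension nor on the system. Its sufficiency holds for \eqref{general} and is a routine use of the commutator argument of \cite{DL}; the new assertion is its necessity. For $q=2$, the class in which the energy method produces solutions, no finite $p$ suffices. Thus the DiPerna--Lions theorem holds for finite energy solutions of \eqref{model} precisely when the system decouples into scalar equations. The same condition of commutativity governs the $L^p$ and $BV$ estimates studied by Brenner \cite{B} and Rauch \cite{Ra}. We also answer the second question in the negative, with a field lying in every $W^{1,p}$, $p<\infty$ (Theorem \ref{selection}). For scalar equations such a failure of selection is known for fields outside the DiPerna--Lions--Ambrosio class \cite{CCS,DG}.

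The mechanism is dispersion. Non-commutativity gives the symbol a curved eigenvalue. On the corresponding high frequency waves a shear flow acts as a potential acts on a quantum particle, so it can concentrate them although it is incompressible. A wave of energy $\theta$ confined to a set of measure $1/L$ has $L^q$ norm $\theta^{1/2}L^{1/2-1/q}$, which permits $\theta=L^{2/q-1}$. Doubling its frequency costs about $L^{-1/p}$ in $L^1_tW^{1,p}_x$. Treating $1/\theta$ waves one after another therefore costs $L^{1-2/q-1/p}$, and this is small exactly when \eqref{range} fails. By iteration all the energy reaches infinite frequency in finite time.

Several ideas are borrowed. Alternating shears and time reversal are familiar from scalar counterexamples \cite{De,DEIJ}, and moving one part of the solution at a time is used in \cite{BCK}. Our two elementary operations imitate Bragg splitting and the acceleration of atoms in an optical lattice \cite{Pe}; resonant transfer between Fourier modes also appears in \cite{Ch}. The expansion in Lemma \ref{adiabatic} is of a standard adiabatic type \cite{ASY,N}, and the use of $B_r$-sets goes back to Rudin \cite{Ru}.

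Section 1 contains the energy identity and a reduction to two space variables. In Section 2 we construct a parametrix for shear flows and use it to split and accelerate one plane wave without disturbing the others. Section 3 assembles these operations and proves the main theorem. Section 4 treats regularised solutions and closes with examples.

\section{Basic notions}
\subsection{Weak solutions and the energy identity}

All tori and circles carry their normalised measures, $\|\cdot\|_p$ is the $L^p$ norm in the space variables, and $D=-i\partial$.

{\bf Weak solutions.} A weak solution of \eqref{general} in $L^\infty(0,T;L^q)$, $q\ge2$, is a distributional solution for which $G_ju$ and $Bu$ are integrable. We always take the representative that is weakly continuous in $L^2$; this gives a meaning to the initial value. In \eqref{model}, $b\cdot\nabla u$ stands for $\sum\partial_j(b_ju)$. Our hypothesis on \eqref{general} is
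\begin{itemize}
\item[$(h1)$] $G_j=G_j^*\in L^1(0,T;W^{1,p})$, $B\in L^1(0,T;L^p)$, and $B_0:=\sum\partial_jG_j+B+B^*$ belongs to $L^1(0,T;L^\infty)$.
\end{itemize}

\begin{proposition}\label{positive}
Assume $(h1)$ and \eqref{range}. Every weak solution of \eqref{general} in $L^\infty(0,T;L^q)$ satisfies
\[
\|u(t)\|_2^2+\int_0^t\langle B_0u,u\rangle\,ds=\|u_0\|_2^2 .
\]
In particular there is at most one such solution.
\end{proposition}
\begin{proof}
Let $u_\eps=\rho_\eps*u$, with an even mollifier in $x$. Then
$\partial_tu_\eps+\sum\partial_j(G_ju_\eps)+(Bu)_\eps=r_\eps$, where
\[
r_\eps=\sum_j(\partial_jG_j)u_\eps+\sum_j\int\frac{G_j(x)-G_j(x-\eps w)}{\eps}\,u(x-\eps w)\,\partial_j\rho(w)\,dw .
\]
By \eqref{range}, $|\langle r_\eps,u_\eps\rangle|\le C\|\nabla G\|_p\|u\|_q^2$. Fix $t$. If $G(t)$ is Lipschitz, then $r_\eps\to0$ in $L^2$ by Friedrichs' lemma. If $p<\infty$, smooth matrices are dense in $W^{1,p}$, and $r_\eps$ is linear in $G$. In either case $\langle r_\eps,u_\eps\rangle\to0$ for almost every $t$. Also $\langle(Bu)_\eps,u_\eps\rangle\to\langle Bu,u\rangle$, since $Bu\in L^{q'}$. Dominated convergence in the energy identity for $u_\eps$ gives the formula, and Gronwall's inequality gives uniqueness.
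\end{proof}

\subsection{Curved eigenvalues and sparse sets of frequencies}

{\bf The symbol.} Write $A(\xi)=\sum\xi_jA_j$. For $d=2$ we consider the following hypothesis.
\begin{itemize}
\item[$(h2)$] For $\xi\in[0,\infty)^2\setminus0$ an $m$-dimensional eigenspace $\EE(\xi)$ of $A(\xi)$ is given, depending only on $\xi/|\xi|$. There are smooth matrices $U(z)$, unitary, and $\DD(z)=\diag(\lambda(z)I_m,\lambda^\perp(z))$, real diagonal, such that
\[
A_1+zA_2=U(z)\DD(z)U(z)^*,\qquad z\in\R .
\]
Their derivatives of positive order are bounded. For $z\ge0$ the first $m$ columns of $U(z)$ span $\EE(1,z)$, and
\[
|\lambda''(z)|\ge c(1+z)^{-3},\qquad \big|(\lambda^\perp(z)-\lambda(z))^{-1}\big|\le C .
\]
The same holds, with the same spaces $\EE$, when the two variables are exchanged.
\end{itemize}
Note that $(h2)$ passes from $A_1,A_2$ to $-A_1,-A_2$.

\begin{lemma}\label{algebra}
If $A_1,\dots,A_d$ do not commute, there are independent $\eta_1,\eta_2\in\Z^d$ such that the pair $A(\eta_1),A(\eta_2)$ satisfies $(h2)$.
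\end{lemma}
\begin{proof}
Say $[A_1,A_2]\ne0$. By Rellich's theorem \cite[Chapter II, \S6]{K}, $A_1\cos\phi+A_2\sin\phi$ has an orthonormal eigenbasis and eigenvalues $\mu_i(\phi)$ that are real analytic on $\R$. Suppose that $\mu_i''+\mu_i\equiv0$ for all $i$. Then $A_2$ has the eigenvalues $\mu_i(\pi/2)=\mu_i'(0)$, and these are also its diagonal entries in the eigenbasis at $\phi=0$. Comparing Hilbert--Schmidt norms shows that $A_2$ is diagonal in that basis, a contradiction. (This fact is due to Motzkin and Taussky \cite{MT}.)

We may thus assume that $\mu_1''+\mu_1\not\equiv0$, and that $\mu_i\equiv\mu_1$ exactly for $i\le m$. By analyticity there is a short closed arc on which $\mu_1''+\mu_1$ and $\mu_i-\mu_1$, $i>m$, have no zeros, and whose ends are the directions of two vectors $\eta_1,\eta_2\in\Z^2$. Write $\eta_1+z\eta_2=\rho(z)(\cos\phi(z),\sin\phi(z))$. The function $\phi$ is bounded, and for $j\ge1$ we have $\phi^{(j)}=O(\langle z\rangle^{-1-j})$ and $\rho^{(j)}=O(\langle z\rangle^{1-j})$. The eigenvalues of $A(\eta_1+z\eta_2)$ are $\rho\,\mu_i(\phi)$, and the second derivative of the first one equals $\det(\eta_1,\eta_2)^2\rho^{-3}(\mu_1''+\mu_1)(\phi)$. This gives $(h2)$, the argument being symmetric in $\eta_1,\eta_2$.
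\end{proof}

{\bf Reduction to the plane.} The map $x\mapsto(\eta_1\cdot x,\eta_2\cdot x)$ from $\T^d$ onto $\T^2$ preserves measure. Choose $w_i\in\R^d$ with $w_i\cdot\eta_j=\delta_{ij}$. A solution of the planar system with matrices $A(\eta_1),A(\eta_2)$ and divergence-free field $(b_1,b_2)$ pulls back to a solution of \eqref{model} with the divergence-free field $b_1w_1+b_2w_2$. We may therefore carry out all constructions on $\T^2$, with coordinates $(x,y)$, under $(h2)$.

{\bf $B_r$-sets.} From now on fix $q\in[2,\infty)$ and an integer $r\ge q/2$. Integers $k_i$ form a \emph{$B_r$-set} if their $r$-fold sums, with repetitions allowed, are distinct apart from the order of the terms. Expanding the $2r$-th power of each component gives, for such a set and $a_i\in\C^N$,
\begin{equation}\label{rudin}
\Big\|\sum_i\esp^{ik_ix}a_i\Big\|_q\le C\Big(\sum_i|a_i|^2\Big)^{1/2}.
\end{equation}
A $B_r$-set with $n$ elements remains one when an integer $k$ is adjoined, with at most $r(n+1)^{2r}$ exceptions. Indeed, a new relation expresses one of $k,2k,\dots,rk$ as a difference of two sums of at most $r$ old elements.

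\section{Adiabatic parametrices for shear flows}

Let $M\in\N$, and let the parameters $\Lambda,R,L,\theta,\sigma$ satisfy
\begin{equation}\label{parameters}
\Lambda^{1/M}\le R\le L\le\Lambda^{1/(1000r)},\qquad \theta=L^{2/q-1},\qquad \sigma=R^7/\theta .
\end{equation}
Thus $M\ge1000$ and $L^{-1}\le\theta\le1\le\sigma\le L^8$. We always assume $\Lambda$ large in terms of $M$. The constants $c,C$ and those in $\lesssim$ do not depend on $M$ or on the parameters; the constants in $O_M$ may depend on $M$.

A \emph{wave} is a function $\esp^{i(kx+ly)}a$ with positive integers $k,l$ and $a\in\EE(k,l)$. Its \emph{energy} is $|a|^2$ and its \emph{slope} is $l/k$. In this section $\Lambda\le k\le2\Lambda$ and $l/k\le R+1$. We fix a smooth nondecreasing function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$.

\subsection{The moving frame and the parametrix}

On a time interval of length at most $1$, beginning at $0$, we use shears
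\[
b=(\beta(t,y),0),\qquad \beta(t,y)=V(t,X),\qquad X=\nu(y-Y(t)),\qquad Y(0)=0 .
\]
Here $V$ is real and smooth, vanishes near both ends of the interval, and has period $2\pi L'$ in $X$, where
\[
L'\in\{1,L\},\qquad \nu/L'\in\N,\qquad \Lambda^{2/3}\le\nu\le2\Lambda^{7/10}.
\]
Given a wave and smooth real functions $\kappa(t),e(t)$, put
\[
h=\nu/k,\qquad z(t)=l/k+h\kappa(t),\qquad P=D_X-\kappa(t),
\]
and assume that $0\le z\le R+1$. The operator $z+hP=l/k+hD_X$ does not depend on $t$. For a $2\pi L'$-periodic function $f$ let
\begin{equation}\label{ansatz}
v=\esp^{i(kx+l(y-Y)+\vartheta)}\big(U(z+hP)f\big)(t,X),
\end{equation}
where $\vartheta'=-k(\lambda(z)-Y'z+e)$ and $\vartheta(0)=0$. A direct computation shows that $i\LL_bv$ is obtained by the same formula from $i\partial_tf-Hf$, with the symmetric operator
\[
H=k\big(\DD(z+hP)-\lambda(z)-hY'P-e+U(z+hP)^*VU(z+hP)\big).
\]
Set $\|f\|_{(s)}=\|\langle P\rangle^sf\|_2$. The correspondence \eqref{ansatz} satisfies
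\begin{equation}\label{norms}
\|v\|_2=\|f\|_{(0)},\qquad\|v\|_\infty\lesssim\sqrt{L'}\,\|f\|_{(1)},\qquad\|v\|_{H^2}\le\Lambda^3\|f\|_{(2)},
\end{equation}
the second estimate being Sobolev's inequality on a circle of length $2\pi L'$.

{\bf Orders of magnitude.} Given a rate $\omega>0$, we write $F=\OO(\alpha)$ for a time dependent operator if for all integers $j,s\ge0$ there are $s'$ and $C_{j,s}$, independent of $t$ and of the parameters, such that
\[
\|(\partial_t^jF)f\|_{(s)}\le C_{j,s}\,\alpha\,\omega^j\|f\|_{(s')} .
\]
We use the same notation for scalars and for maps from or into a finite dimensional space. Orders multiply under composition, and $\partial_t\OO(\alpha)=\OO(\alpha\omega)$. Assume that
\begin{equation}\label{standing}
V=\OO(h^2),\qquad e=\OO(h^2),\qquad Y'=\OO(1),\qquad\kappa'=\OO(\omega).
\end{equation}
Then $P=\OO(1)$ and $z'=\OO(h\omega)$. Taylor's formula gives $U(z+hP)=U(z)+\OO(h)$. Since $V$ is scalar, the last term in $H/k$ equals $V+\OO(h^3)$. Expanding $\DD$ as well, we obtain on $\C^m\oplus\C^{N-m}$
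\begin{equation}\label{blocks}
H=k\begin{pmatrix}T+\OO(h^3)&\OO(h^3)\\ \OO(h^3)&\Gamma+\OO(h)\end{pmatrix},
\end{equation}
where $\Gamma=\lambda^\perp(z)-\lambda(z)$ satisfies $\Gamma^{-1}=\OO(1)$ and
\[
T=h(\lambda'(z)-Y')P+\tfrac12h^2\lambda''(z)P^2+V-e .
\]
We regard $\C^m$-valued functions as $\C^N$-valued ones.

\begin{lemma}\label{adiabatic}
Let $T=T_0+T_1$ with $T_0$ self-adjoint. Let $\Phi_0(t)$ be an isometry of a fixed finite dimensional space onto $\ker T_0$, and let $T_0^{-1}$ be the inverse on $(\ker T_0)^\perp$, extended by zero. Suppose that, for constants $\tau\le1$ and $\gamma\le\Lambda^{-1/M}$ and the rate $\omega=k\gamma\tau$, we have \eqref{standing} and
\[
\Phi_0=\OO(1),\quad T_0^{-1}=\OO(1/\tau),\quad T_1=\OO(\gamma\tau),\quad h\le\gamma,\quad h^3\le\gamma\tau .
\]
Suppose also that near each end of the time interval $\Phi_0$ is constant, and its range is a sum of spaces $\esp^{ijX/L'}\C^m$, $j\in\Z$. Then for each vector $c_0$ there are smooth $f(t)$ and $c(t)$, linear in $c_0$, with $c(0)=c_0$ and the following properties.
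\begin{itemize}
\item[(i)] The function \eqref{ansatz} satisfies $\|\LL_bv\|_{H^2}\le\Lambda^{-M^2-5}|c_0|$.
\item[(ii)] $|c|\le2|c_0|$ and $\|f-\Phi_0c\|_{(1)}=O_M(\gamma)|c_0|$. Near both ends, $f=\Phi_0c$ and $\LL_bv=0$.
\item[(iii)] $ic'=\big(k\Phi_0^*T_1\Phi_0-i\Phi_0^*\Phi_0'+O_M(kh^3+\gamma\omega)\big)c$.
\end{itemize}
The constant $\tau$ may take different values on three subintervals.
\end{lemma}
\begin{proof}
Put $H_0=k\diag(T_0,\Gamma)$, $K=H-H_0$ and $S=k^{-1}\diag(T_0^{-1},\Gamma^{-1})$. Then $H_0S=I-\Phi_0\Phi_0^*$, while $H_0\Phi_0$, $S\Phi_0$ and $\Phi_0^*S$ vanish. By \eqref{blocks},
\[
S=\OO(\gamma/\omega),\qquad SK=\OO(\gamma),\qquad\Phi_0^*K=\OO(\omega),\qquad K=\OO(k).
\]
Define recursively, for $n\ge0$,
\[
E_n=\Phi_0^*(K\Phi_n-i\Phi_n'),\qquad F_n=i\Phi_n'-K\Phi_n+\sum_{j=0}^n\Phi_jE_{n-j},\qquad\Phi_{n+1}=SF_n .
\]
These formulas do not involve $\tau$, and all estimates are pointwise in $t$; this accounts for the last sentence of the lemma. By induction $\Phi_n=\OO(\gamma^n)$ and $E_n=\OO(\omega\gamma^n)$, with constants depending on $n$. Since $\Phi_0^*\Phi_j=0$ for $j\ge1$, we have $\Phi_0^*F_n=0$, and hence $H_0\Phi_{n+1}=F_n$. Take $J=M(M^2+10)$, $\Phi=\sum_{n\le J}\Phi_n$ and $E=\sum_{n<J}E_n$. Then
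\[
i\Phi'+\Phi E-H\Phi=i\Phi_J'-K\Phi_J+\sum_{\substack{j\le J,\ n<J\\ j+n\ge J}}\Phi_jE_n=\OO(k\gamma^J).
\]
Solve $ic'=Ec$ and set $f=\Phi c$. We get $\|i\partial_tf-Hf\|_{(2)}=O_M(\Lambda^{-M^2-9})|c|$.

Near the ends $V=0$, so $H$ is a diagonal Fourier multiplier and $K\Phi_0=H\Phi_0$ takes values in the range of $\Phi_0$. There $F_0=0$, and $\Phi_n,E_n$ vanish for $n\ge1$, as does the remainder. In particular $\|f(0)\|_2=|c_0|$. Since $H$ is symmetric and $|c|=|\Phi_0^*f|\le\|f\|_2$, Gronwall's inequality gives $|c|\le\|f\|_2\le2|c_0|$. Now (i) follows from \eqref{norms}, (ii) from $\Phi-\Phi_0=\OO(\gamma)$, and (iii) from $E=E_0+\OO(\gamma\omega)$.
\end{proof}

The function $v$ given by the lemma is exactly a sum of waves at both ends of the interval. We say that the shear \emph{converts} the first sum into the second, and we call $v$ the \emph{parametrix}. All shears below will act during a time $\lesssim\theta/R^2$ and satisfy
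\begin{equation}\label{shear}
\begin{gathered}
|\beta|\lesssim\Lambda^{-3/5},\qquad|\partial_y^2\beta|\lesssim\Lambda,\qquad|\partial_y^3\beta|\lesssim\Lambda^2,\\
\|\nabla_{t,y}\beta(t)\|_p\lesssim\sigma L^{-1/p}+\Lambda^{-1/10}\qquad(1\le p\le\infty).
\end{gathered}
\end{equation}
Such shears will be called \emph{admissible}.

\subsection{Splitting a wave}

\begin{proposition}\label{split}
Let $\nu=\nu_1:=\lceil\Lambda^{7/10}\rceil$ and $0\le\alpha\le\pi/2$. A wave $\esp^{i(kx+ly)}a$ of slope at most $1$ is converted by an admissible shear into two waves of frequencies $(k,l)$ and $(k,l+\nu_1)$. The second has energy $(\sin^2\alpha+O_M(\Lambda^{-1/10}))|a|^2$. The parametrix satisfies $\|v\|_\infty\lesssim|a|$.
\end{proposition}
\begin{proof}
Take $L'=1$, $\kappa=1/2$, $Y'=\lambda'(z)$, $e=h^2\lambda''(z)/8$, $\tau=h^2$ and $\gamma=\Lambda^{-1/5}$. Then $h\approx\Lambda^{-3/10}$ and $\omega\approx\Lambda^{1/5}$. For $0\le t\le1/\omega$ let
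\[
V=2\alpha\gamma h^2\chi'(\omega t)\cos X .
\]
This shear is admissible, because $\gamma h^2\nu\approx\Lambda^{-1/10}$ and $\Lambda^{-1/5}\le L^{-3}\le\theta/R^2$. Put $T_1=V$, so that $T_0=\frac12h^2\lambda''(z)D_X(D_X-1)$. Here $|\lambda''(z)|\ge c$, since $z\le2$. Lemma \ref{adiabatic} applies with $\Phi_0(c_1,c_2)=c_1+\esp^{iX}c_2$ and $c_0=(U(l/k)^*a,0)$. It gives
\[
ic'=\omega\Big(\alpha\chi'(\omega t)\begin{pmatrix}0&I_m\\I_m&0\end{pmatrix}+O_M(h/\gamma+\gamma)\Big)c,\qquad h/\gamma+\gamma\lesssim\Lambda^{-1/10}.
\]
Integration yields the stated energy. The bound on $v$ follows from \eqref{norms}.
\end{proof}

\subsection{Accelerating a wave}

Fix a nonzero $W\in C_c^\infty((0,1))$ with $0\le W\le1$, and extend it with period $2\pi L$. On $\R/2\pi L\Z$ consider
\[
Q=(D_X-\kappa)^2-gW,\qquad0\le g\le1,
\]
and let $\mu\ge-1$ be its lowest eigenvalue.

\begin{lemma}\label{gap}
The second eigenvalue of $Q$ is at least $1/(8L^2)$. If $\kappa\in L^{-1}\Z$, then $\mu\le0$. If $g=1$, then $\mu\le-c$ for every $\kappa$.
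\end{lemma}
\begin{proof}
Let $f(0)=0$. Then $F=\esp^{-i\kappa X}f$ vanishes at both ends of $[0,2\pi L]$. From $|F(X)|^2\le X\int|F'|^2$ we get $\int W|F|^2\le\frac12\int|F'|^2$. Hence
\[
\langle Qf,f\rangle\ge\tfrac12\|F'\|_2^2\ge\|f\|_2^2/(8L^2),
\]
and the min-max principle gives the first assertion. For the second, test with $\esp^{i\kappa X}$. For the third, test with the periodic extension of $\esp^{i\kappa X}\psi(X/\rho)$. Here $\psi$ is a cut-off equal to $1$ on $[-1,1]$, and the fixed number $\rho$ is so large that $\rho^{-1}\int|\psi'|^2<\int W$. This is allowed because $L$ is large.
\end{proof}

\begin{proposition}\label{accelerate}
Let $\nu=\nu_2$ be the least multiple of $L$ with $\nu_2\ge(\sigma\Lambda^2)^{1/3}$. Let $l/k\le2$, and let $l'\in l+(\nu_2/L)\Z$ satisfy $R\le l'/k\le R+1$. There is an admissible shear, independent of $a$, that converts each wave $\esp^{i(kx+ly)}a$ into a wave of frequency $(k,l')$. The parametrix satisfies $\|v\|_q\lesssim\theta^{-1/2}|a|$.
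\end{proposition}
\begin{proof}
We have $kh^3\approx\sigma$ and $\Lambda^{-1/3}\lesssim h\lesssim L^{8/3}\Lambda^{-1/3}$. The number $\kappa_*=(l'-l)/\nu$ lies in $L^{-1}\Z$ and is comparable with $R/h$. Let $(g,\kappa)$ run through the three segments
\[
(0,0)\longrightarrow(1,0)\longrightarrow(1,\kappa_*)\longrightarrow(0,\kappa_*).
\]
These trap the wave, accelerate the trap, and release the wave. Put $\delta=1$ on the second segment and $\delta=L^{-2}$ on the others. By Lemma \ref{gap}, $\mu\in[-1,0]$ is simple and lies at distance at least $c\delta$ from the rest of the spectrum. Take
\[
L'=L,\qquad\gamma=1/R,\qquad\tau=h^2\delta R^{-3},\qquad\omega=kh^2\delta R^{-4}.
\]
Then $h\le\gamma$ and $h^3\le\gamma\tau$. Counting time from the start of each segment, we set
\[
g=\chi(\delta\omega t),\qquad\kappa=\kappa_*\chi(\omega t/\kappa_*),\qquad g=1-\chi(\delta\omega t),
\]
respectively. Thus $g'$ and $\kappa'$ are $\OO(\delta\omega)$, and so is $Q'=-g'W-2\kappa'P$. Finally let
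\[
Y'=\lambda'(z),\qquad V=-\tfrac12h^2\lambda''(z)gW,\qquad e=\tfrac12h^2\lambda''(z)\mu .
\]
Then $T=T_0=\frac12h^2\lambda''(z)(Q-\mu)$ and $T_1=0$.

Let $\varphi$ be the normalised ground state with $\varphi(0)=1$ and $\langle\varphi',\varphi\rangle=0$, where primes denote time derivatives. Let $\Pi$ be the projection onto it, and let $Z=(Q-\mu)^{-1}(I-\Pi)$. The identities
\[
P^2\varphi=(gW+\mu)\varphi,\qquad P^2Z=I-\Pi+(gW+\mu)Z
\]
give $\|\varphi\|_{(s)}\le C_s$ and $\|Zf\|_{(s)}\le C_s\delta^{-1}\|f\|_{(s)}$ by induction on $s$. Moreover
\begin{gather*}
\mu'=\langle Q'\varphi,\varphi\rangle,\qquad\varphi'=-ZQ'\varphi,\\
Z'=-Z(Q'-\mu')Z+Z^2Q'\Pi+\Pi Q'Z^2 .
\end{gather*}
Induction on the number of time derivatives now shows that $\mu'=\OO(\delta\omega)$, $\varphi=\OO(1)$ and $Z=\OO(1/\delta)$. By $(h2)$ and $hR^3\le1$ we also have $1/\lambda''(z)=\OO(R^3)$. Therefore \eqref{standing} holds and $T_0^{-1}=\OO(1/\tau)$.

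Lemma \ref{adiabatic} applies with $\Phi_0c=\varphi c$. At the end $\varphi$ is a multiple of $\esp^{i\kappa_*X}$, so $v$ is a wave of frequency $(k,l+\nu\kappa_*)=(k,l')$. Since $\|f\|_{(1)}\lesssim|a|$, interpolation in \eqref{norms} gives
\[
\|v\|_q\lesssim L^{1/2-1/q}|a|=\theta^{-1/2}|a| .
\]

It remains to check admissibility. The second segment lasts $\kappa_*/\omega\approx R^5/\sigma=\theta/R^2$. The others last $1/(\delta\omega)\lesssim L^8\Lambda^{-1/3}\le\theta/R^2$. We have $|\partial_y^j\beta|\lesssim h^2\nu^j$ for $j\le3$, and $|\nabla_{t,y}\beta|\lesssim h^2(\nu+\omega)\lesssim\sigma$. The support of $\beta(t,\cdot)$ has measure at most $1/L$. This proves \eqref{shear}.
\end{proof}

\subsection{The remaining waves}

A wave whose group velocity differs enough from $Y'$ passes through these shears and recovers its frequency.

\begin{proposition}\label{spectator}
Consider a shear from Proposition \ref{split} or \ref{accelerate}, and denote the function $z$ used in its construction by $z_0(t)$. Let $\esp^{i(kx+ly)}a$ be any wave such that
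\begin{equation}\label{separation}
|l/k-z_0(t)|\ge L^4\Lambda^{1/50}\nu/\Lambda\qquad\text{for all }t .
\end{equation}
The shear converts it into a wave of the same frequency. At every time the parametrix is a wave of that frequency and of energy at most $4|a|^2$, up to a uniform error $O_M(\sqrt L\,\Lambda^{-1/50})|a|$.
\end{proposition}
\begin{proof}
For the new wave take $\kappa=e=0$, $\gamma=\Lambda^{-1/50}$ and $\tau=h^2/\gamma$, so that $z=l/k$ and $\omega=kh^2$. The new values of $k$ and $h$ are comparable with the old ones, and the rates used to construct the shear are $\lesssim kh^2$. Hence \eqref{standing} holds, and $z_0'=\OO(h\omega)$.

Put $\Delta=\lambda'(z)-\lambda'(z_0)$. By $(h2)$ and \eqref{separation}, $|\Delta|\gtrsim R^{-3}L^4h/\gamma\ge Lh/\gamma$. Since $\Delta'=\OO(h\omega)$, it follows that $1/\Delta=\OO(\gamma/(Lh))$. Take
\[
T_0=h\Delta D_X,\qquad T_1=\tfrac12h^2\lambda''(z)D_X^2+V=\OO(\gamma\tau).
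\]
The kernel of $T_0$ consists of the constants, and the nonzero eigenvalues of $D_X$ have modulus at least $1/L$. Thus $T_0^{-1}=\OO(1/\tau)$. Apply Lemma \ref{adiabatic} with $\Phi_0c=c$, and then \eqref{norms}.
\end{proof}

\section{The energy cascade and the range of uniqueness}
\subsection{One step of the cascade}

\begin{definition}
A \emph{$(\Lambda,L)$-state} is a sum of at most $1/\theta$ waves of total energy at most $2$, such that the first frequencies $k_i\in[\Lambda,2\Lambda]$ form a $B_r$-set and the slopes lie in $(0,1]$ at mutual distance at least $L^{-4}$.
\end{definition}

\begin{proposition}\label{step}
For each $M$ there is $\Lambda_*(M)$ with the following property. Assume \eqref{parameters} and $\Lambda\ge\Lambda_*(M)$. For every $(\Lambda,L)$-state $v_0$ there are a shear $\beta\in C_c^\infty((0,1/R)\times\T)$ satisfying \eqref{shear} and a smooth function $v$ on $[0,1/R]\times\T^2$ with $v(0)=v_0$, such that:
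\begin{itemize}
\item[(i)] $\|\LL_bv\|_{H^2}\le\Lambda^{-M^2}$, $\|v\|_q\le C$ and $\|v\|_{H^{-1}}\le C/\Lambda$ at all times, and $\LL_bv=0$ near both ends;
\item[(ii)] $v(1/R)$ is a sum of at most $4/\theta$ waves, and a single wave if $q=2$. Their first frequencies occur among the $k_i$, their second frequencies form a $B_r$-set, and their slopes lie in $[R,R+1]$ at mutual distance at least $\theta/8$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The procedure.} We treat the original waves in order of decreasing slope. As long as the current wave has energy greater than $4\theta$, we split off a wave of energy $2\theta+O_M(\Lambda^{-1/10})$ and accelerate the new wave at once. When the energy of the current wave is at most $4\theta$, we accelerate it too and pass to the next original wave. During each operation all other waves are continued by Proposition \ref{spectator}. Let $v$ be the sum of the parametrices.

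The $i$-th wave to be accelerated is sent to a slope in
\[
\big[R+1-2i\theta/8,\ R+1-(2i-1)\theta/8\big],\qquad i\le4/\theta .
\]
This leaves at least $\theta\Lambda L/(8\nu_2)-1\ge\Lambda^{1/4}$ choices of $l'$. At most $r(4L+1)^{2r}\lesssim\Lambda^{1/500}$ of them destroy the $B_r$ property of the final second frequencies. We take the least remaining one.

\emph{Separation.} For a splitting, the right-hand side of \eqref{separation} is $\lesssim\Lambda^{-1/4}$, and all other slopes are at distance at least $L^{-4}$ from $z_0$. For an acceleration it is
\[
\lesssim L^7\Lambda^{1/50-1/3}=o(\Lambda^{-3/10}).
\]
In this case $z_0$ increases from the initial to the final slope. The waves already accelerated have slopes at least $\theta/8$ above this range. Those still waiting have slopes below it by at least $\min(L^{-4},\nu_1/(2\Lambda))\ge\Lambda^{-3/10}/2$. So \eqref{separation} always holds.

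\emph{Termination.} By Lemma \ref{adiabatic}(i) and the energy estimate, the $L^2$ norm of each parametrix changes by a factor $1+O(\Lambda^{-1})$. During the first $8/\theta\le8L$ operations the total energy therefore stays below $3$, and every wave that has been split off keeps its energy in $[\theta,3\theta]$. Consequently there are at most $3/\theta$ splittings and $4/\theta$ accelerations, and the procedure stops. It takes a time $\lesssim R^{-2}$, and we fill the rest of $[0,1/R]$ with free evolution. If $q=2$, then $\theta=1$ and no splitting occurs. This proves (ii).

\emph{Estimates.} The bound on $\LL_bv$ follows by summing at most $4L$ remainders. The $H^{-1}$ bound holds because all first frequencies are at least $\Lambda$. The parametrix of the wave being treated is bounded in $L^q$ by Propositions \ref{split} and \ref{accelerate}, since only waves of energy at most $4\theta$ are accelerated. The other parametrices are waves, up to a total uniform error $O_M(L\Lambda^{-1/50})\le1$. To the waiting waves we apply \eqref{rudin} in $x$, and to the accelerated ones we apply it in $y$. Hence $\|v\|_q\le C$.
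\end{proof}

\subsection{Construction of an exact solution}

\begin{theorem}\label{cascade}
Suppose that the $A_j$ do not commute, and let $2\le q<\infty$. There are a divergence-free field $b$ on $\R\times\T^d$ and a weak solution $u\in L^\infty(\R;L^q)$ of \eqref{model} such that:
\begin{itemize}
\item[(i)] $b$ vanishes for $t\notin(0,1)$, is smooth for $t\ne1$, and belongs to $C^\alpha(\R\times\T^d)$ for every $\alpha<1$;
\item[(ii)] $\nabla_{t,x}b\in C(\R;L^p)$ for every $p\ge1$ with $1/p+2/q>1$;
\item[(iii)] $u\in C((-\infty,1);H^2)$, $\|u(t)\|_2=1$ for $t<1$, and $u(t)=0$ for $t\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
By the reduction in Section 1 we work on $\T^2$ under $(h2)$.

\emph{The parameters.} We may assume that $\Lambda_*(M)$ is increasing and at least $\esp^{M^2}$. Starting from a large integer $\Lambda_0$, let $M_n$ be the largest $M$ with $\Lambda_*(M)\le\Lambda_n$, and put
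\[
R_n=2^n\max_{i\le n}\Lambda_i^{1/M_i},\qquad\log L_n=(\log R_n\log\Lambda_n)^{1/2},\qquad\Lambda_{n+1}=R_n\Lambda_n .
\]
Then $R_0\ge\esp^{M_0}$, $R_{n+1}\ge2R_n$ and $\Lambda_n\ge2^{n(n-1)/2}\Lambda_0$, and $M_n$ is nondecreasing and unbounded. It follows that $\varrho_n=\log R_n/\log\Lambda_n$ tends to $0$, and that $\sup_n\varrho_n$ is small when $\Lambda_0$ is large. Since
\[
L_n=\Lambda_n^{\sqrt{\varrho_n}},\qquad R_n=L_n^{\sqrt{\varrho_n}},
\]
condition \eqref{parameters} holds for every $n$. The Cauchy--Schwarz inequality gives $\log L_{n+1}\ge\log L_n+(\log2\,\log R_n)^{1/2}$. For large $\Lambda_0$ we thus have
\[
\prod_n(1+1/R_n)\le2,\qquad\theta_{n+1}\le\theta_n/4\quad\text{if }q>2 .
\]
Set $t_n=1-\sum_{i\ge n}1/R_i>0$.

\emph{The iteration.} At time $t_0$ take a wave of frequency $(\Lambda_0,\Lambda_0)$ and energy $1$. On $[t_n,t_{n+1}]$ apply Proposition \ref{step}, exchanging the roles of $x$ and $y$ after each step. The outcome of the $n$-th step is then a $(\Lambda_{n+1},L_{n+1})$-state. Indeed, it has at most $1/\theta_{n+1}$ waves. The new first frequencies form a $B_r$-set and lie between $\Lambda_{n+1}$ and $\Lambda_{n+1}\prod_{i\le n}(1+1/R_i)$. The new slopes are the reciprocals of the old ones, so they lie in $(0,1]$ at mutual distance at least $\theta_n/(8(R_n+1)^2)\ge L_{n+1}^{-4}$. The $L^2$ norm changes by at most $\Lambda_n^{-1}$ in the $n$-th step, so the energy stays below $2$.

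We obtain a divergence-free field $b$, which we extend by zero, and a smooth function $v$ on $[t_0,1)$. By \eqref{shear}, the $n$-th shear has $C^\alpha$ norm $\lesssim\Lambda_n^{-3(1-\alpha)/5}L_n^8$, and these numbers are summable. The $L^p$ norm of its gradient is, uniformly in time,
\[
\lesssim R_n^7L_n^{1-2/q-1/p}+\Lambda_n^{-1/10}.
\]
This tends to $0$ when $1/p+2/q>1$, because $R_n=L_n^{o(1)}$. We have proved (i) and (ii).

\emph{Removal of the remainder.} For $s,t<1$ let $\UU(t,s)$ be the propagator of $\LL_b$, which is unitary on $L^2$. For a shear $(\beta(t,y),0)$ the norms $\|\partial_x^ju\|_2$ of a solution are conserved, and
\begin{align*}
\Big|\frac d{dt}\|\partial_y\partial_x^ju\|_2\Big|&\le\|\partial_y\beta\|_\infty\|\partial_x^{j+1}u\|_2,\\
\Big|\frac d{dt}\|\partial_y^2u\|_2\Big|&\le2\|\partial_y\beta\|_\infty\|\partial_x\partial_yu\|_2+\|\partial_y^2\beta\|_\infty\|\partial_xu\|_2 .
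\end{align*}
Hence $\|\UU(t,s)\|_{H^2\to H^2}\le C\Lambda_n^2\le\Lambda_n^3$ for $s,t\in[t_n,t_{n+1}]$. As $\Lambda_{i+1}\ge\Lambda_i^{1+1/M_n}$ for $i\le n$, we deduce that
\[
\|\UU(t,s)\|_{H^2\to H^2}\le\prod_{i\le n}\Lambda_i^3\le\Lambda_n^{3(M_n+1)},\qquad s,t\le t_{n+1}.
\]
The remainder in the $n$-th step is at most $\Lambda_n^{-M_n^2}$. Therefore
\[
w(t)=\int_t^1\UU(t,s)\LL_bv(s)\,ds
\]
converges in $H^2$, solves $\LL_bw=-\LL_bv$, and satisfies
\begin{equation}\label{correction}
\|w(t)\|_{H^2}\le\sum_{i\ge n}\Lambda_i^{-1}\le2/\Lambda_n,\qquad t_n\le t<1 .
\end{equation}
Put $u=v+w$ and continue it freely to $t<t_0$. This is an exact solution for $t<1$. It is bounded in $L^q$, because $H^2(\T^2)\subset L^\infty$. Its $L^2$ norm is a constant close to $1$, which we normalise. Finally $u(t)\to0$ in $H^{-1}$ as $t\to1$, so the extension of $u$ by zero is a weak solution.
\end{proof}

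\subsection{The range of uniqueness}

\begin{theorem}\label{main}
Let $A_1,\dots,A_d$ be Hermitian matrices that do not all commute, and let $1\le p\le\infty$, $2\le q\le\infty$ and $T>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $1/p+2/q\le1$.
\item[(ii)] For every bounded divergence-free $b\in L^1(0,T;W^{1,p})$, weak solutions of \eqref{model} in $L^\infty(0,T;L^q)$ are determined by their initial values.
\item[(iii)] For every such $b$, all these solutions have constant $L^2$ norm.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{positive}, with $G_j=A_j+b_jI$ and $B=0$, shows that (i) implies (ii) and (iii). If (i) fails, then $q<\infty$. Let $\tilde b,\tilde u$ be given by Theorem \ref{cascade} for the matrices $-A_j$. Then $u(t)=\tilde u(1-t)$ solves \eqref{model} with $b(t)=-\tilde b(1-t)$. It vanishes for $t\le0$ and has $L^2$ norm $1$ for $t>0$. So (ii) and (iii) fail.
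\end{proof}

\begin{corollary}
Let $2\le p<\infty$. Weak solutions of \eqref{model} in $L^\infty(0,T;L^2)$ are unique for every bounded divergence-free $b\in L^1(0,T;W^{1,p})$ if and only if the $A_j$ commute.
\end{corollary}
\begin{proof}
Commuting Hermitian matrices are simultaneously diagonalisable. The system then splits into scalar transport equations, for which uniqueness holds by \cite{DL}, since $1/p+1/2\le1$. The converse is contained in Theorem \ref{main}.
\end{proof}

\section{Regularised solutions and their limits}
\subsection{Dependence on the regularisation}

The solution of Theorem \ref{cascade} loses its energy. We now show that uniqueness is not restored by admitting only strong limits of solutions with smooth coefficients.

\begin{theorem}\label{selection}
Suppose that the $A_j$ do not commute. There are a divergence-free field $b$ on $[0,2]\times\T^d$, with $\nabla_{t,x}b\in C([0,2];L^p)$ for all $p<\infty$, a datum $u_0\in H^2$, and distinct weak solutions $u_\zeta$ of \eqref{model} with this datum, indexed by $\zeta\in\C$, $|\zeta|=1$, with the following property. For each $\zeta$ there are smooth divergence-free fields $b_n$ such that:
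\begin{itemize}
\item[(i)] $b_n\to b$ uniformly, and $\nabla_{t,x}b_n\to\nabla_{t,x}b$ in $C([0,2];L^p)$ for all $p<\infty$;
\item[(ii)] the solutions of $\LL_{b_n}u_n=0$, $u_n(0)=u_0$, converge to $u_\zeta$ strongly in $L^2((0,2)\times\T^d)$.
\end{itemize}
Moreover $\|u_\zeta(t)\|_2=\|u_0\|_2$ for $t\ne1$.
\end{theorem}
\begin{proof}
We again work on $\T^2$. Run the proof of Theorem \ref{cascade} with $q=2$, both for $A_j$ and for $-A_j$, using a common function $\Lambda_*$ and the same $\Lambda_0$. Each step is a single acceleration. The frequency $\xi_n$ at time $t_n$ depends only on the parameters, so it is the same in both constructions. The shears do not depend on the initial amplitude in $\EE(\xi_0)$, and the solution depends linearly on it. Use the first construction on $[0,1]$, and the time reversal of the second on $[1,2]$. This defines $b$.

We obtain $m$-dimensional spaces $\VV^-$ and $\VV^+$ of solutions on $[0,1)$ and $(1,2]$, normed by their constant $L^2$ norms. Put $t_n^-=t_n$ and $t_n^+=2-t_n$. By \eqref{correction} there are linear maps $J_n^\pm:\VV^\pm\to\EE(\xi_n)$ such that, in $L^2$,
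\[
u(t_n^\pm)=\esp^{i\xi_n\cdot(x,y)}J_n^\pm u+O(\Lambda_n^{-1})\|u\|,\qquad u\in\VV^\pm .
\]
They are asymptotically isometric, and hence bijective for large $n$. Fix a unit vector $u^-\in\VV^-$ and put $u_0=u^-(0)$. Along a subsequence, $(J_n^+)^{-1}J_n^-u^-$ converges to a unit vector $u^+\in\VV^+$. Let $u_\zeta$ equal $u^-$ for $t<1$ and $\zeta u^+$ for $t>1$. This is a weak solution, since both parts tend weakly to $0$ at $t=1$.

Let $b_n=b$ outside $(t_n^-,t_n^+)$. Inside this interval let $b_n=b_n(t)$ be smooth, compactly supported and constant in space. The evolution across the interval multiplies waves of frequency $\xi_n$ by a fixed phase times $\exp(-i\xi_n\cdot\int b_n\,dt)$. The interval has length at least $2/R_n$, and $|\xi_n|\ge\Lambda_n$. We can therefore make this factor equal to $\zeta$ with a field of $C^1$ norm $\lesssim R_n^2/\Lambda_n\to0$. This gives (i).

Now $u_n=u^-$ up to time $t_n^-$, and $u_n(t_n^+)=\zeta u^+(t_n^+)+o(1)$ in $L^2$ along the subsequence. As the evolution is unitary, (ii) follows.
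\end{proof}

\begin{corollary}
For $b$ and $u_0$ as above and each $\zeta$, there is a net of smooth divergence-free fields $b_\eps$, converging to $b$ as in Theorem \ref{selection}(i), all of whose derivatives are $O(\log\log(1/\eps))$, and for which the solutions with mollified datum converge to $u_\zeta$. There is also such a net for which they have no distributional limit.
\end{corollary}
\begin{proof}
Take $b_\eps=b_{n(\eps)}$, with $n(\eps)\to\infty$ sufficiently slowly. Mollifying the datum changes the solutions by $o(1)$ in $L^2$. For the last assertion, alternate between $\zeta=1$ and $\zeta=-1$.
\end{proof}

These nets satisfy the logarithmic and slow scale growth conditions of \cite{GO,LO}. The Colombeau solution is unique for each net, but its associated distribution need not exist, and when it exists it is not determined by $b$ and $u_0$.

\subsection{Examples}

\begin{example}
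{\bf Acoustic and electromagnetic waves.}\\
The convected acoustic system
\[
(\partial_t+b\cdot\nabla)\pi+\operatorname{div}v=0,\qquad(\partial_t+b\cdot\nabla)v+\nabla\pi=0
\]
has the form \eqref{model}. The eigenvalues $\pm|\xi|$ of $A(\xi)$ are not linear, so the matrices do not commute and Theorems \ref{cascade}, \ref{main} and \ref{selection} apply. The same is true of the convected Maxwell and Weyl systems.
\end{example}

\begin{example}
{\bf Finite energy solutions on $\R^d$.}\\
Take $b,u$ from the proof of Theorem \ref{main} with $q=2$, and regard them as periodic functions. Let $\psi\in C_c^\infty(\R^d)$ equal $1$ on a period cell. Then $F=\LL_b(\psi u)$ lies in $L^\infty_tL^2(\R^d)$. Regularising $b$ and passing to a weak limit gives a solution of $\LL_bw=F$ with $\|w(t)\|_{L^2(\R^d)}\le Ct$. Hence $\psi u-w$ is a nonzero finite energy solution on $\R^d$ with zero datum.
\end{example}

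\begin{example}
{\bf Coefficients independent of time.}\\
Take the same $b,u$ for $d=2$. On $\T^3$, with $x_3\in(-\pi,\pi]$, consider \eqref{model} with $A_3=0$ and the stationary field $(b(x_3,x_1,x_2),1)$. This field is divergence-free and lies in $W^{1,p}(\T^3)$ for all $p<\infty$. If $0\ne\psi\in C_c^\infty((-1,0))$, then $\psi(x_3-t)u(x_3,x_1,x_2)$, $0\le t\le1$, is a nonzero finite energy solution with zero datum.
\end{example}

\begin{example}
{\bf The Dirac equation for a Sobolev metric.}\\
Let $\operatorname{div}b=0$, and give $\R\times\T^3$ the Lorentzian metric $-dt^2+|dx-b\,dt|^2$. In the frame $\partial_t+b\cdot\nabla,\partial_1,\partial_2,\partial_3$ the massless Dirac equation reads
\[
\LL_bu+i\,\Omega(\nabla b)u=0 .
\]
Here the $A_j$ are the Dirac matrices, and the spin connection term $\Omega(\nabla b)$ is Hermitian and linear in $\nabla b$. Theorem \ref{cascade} remains valid with such a term. For a shear it is a constant Hermitian matrix times $\partial_y\beta=kh\,\partial_XV$. It therefore adds to $H$ a symmetric operator of order $\OO(kh^3)$ that vanishes near the ends of each operation, so \eqref{blocks} and Lemma \ref{adiabatic} are unchanged. The $H^2$ bound for the propagator persists, by the estimate on $\partial_y^3\beta$ in \eqref{shear}. Thus there is a continuous metric, of class $W^{1,p}_{\rm loc}$ for every $p<\infty$ and smooth off one time slice, for which a Dirac field loses all its charge in finite time. By time reversal, uniqueness in the Cauchy problem fails in the same class of metrics.
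\end{example}

\end{document}
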